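\documentclass[3p,11pt,twocolumn,sort&compress]{elsarticle}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{xspace}
\usepackage{hyperref}

\newcommand{\diff}{\ensuremath{\mathrm{d}}}
\newcommand{\elab}{\ensuremath{E_\text{lab}}\xspace}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\bgam}{\boldsymbol{\gamma}}

\begin{document}
\begin{frontmatter}

\title{On the Ratio of the $\eta'$ and $\eta$ Photoproduction Beam Asymmetries at Finite Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, at Jefferson Lab energies, the beam asymmetries $\Sigma$ and $\Sigma'$ in $\eta$ and $\eta'$ photoproduction differ even without hidden strangeness. The spin amplitudes of the two reactions are then related by a Lorentz boost whose rapidity is fixed by the masses. We derive the exact relation that replaces $\Sigma'=\Sigma$, and the exact domain allowed for $\Sigma$, $\Sigma'$ and the hidden strangeness fraction. These results hold for arbitrary poles, cuts and phases. The Regge pole model that gave $\Sigma'/\Sigma-1=+(0.1$--$0.3)\%$ in the asymptotic approximation is found to give values between $-1\%$ and $-4\%$ at $\elab=9$~GeV.
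\end{abstract}

\begin{keyword}
Photoproduction \sep Beam asymmetry \sep Regge theory \sep Hidden strangeness
\end{keyword}

\end{frontmatter}

The search for hybrid mesons at Jefferson Lab~\cite{Meyer} relies on knowing which Reggeons are exchanged when a photon of about 9~GeV turns into a meson. The light pseudoscalars are the simplest final states in which this can be tested. At asymptotic energies, photons polarized perpendicular to the reaction plane select natural exchanges, and photons polarized in the plane select unnatural ones~\cite{Stichel}. The beam asymmetry then measures their relative strength.

Mathieu {\it et al.}~\cite{JPAC} proposed the comparison of the $\eta$ and $\eta'$ asymmetries as a probe of hidden strangeness. They argued that the two are equal unless $\bar s s$ states are exchanged, and estimated with a $\phi$ Regge pole that the $\eta'$ asymmetry is larger by $0.1$--$0.3\%$. GlueX has since measured both~\cite{GlueX17,GlueX19}. The ratio is compatible with one, although the only available prediction for the $\eta'$, that of~\cite{JPAC}, appears systematically above the data. The near equality has been read as evidence against $\phi$ exchange~\cite{GlueX19,Montana}. This reasoning rests on the asymptotic form of the polarized cross sections.

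In this letter we compare the two reactions with exact kinematics. With $\diff\sigma_{\perp,\parallel}$ the cross sections $\diff\sigma/\diff t$ for the two photon polarizations, and $\diff\sigma$ their average, we study
\begin{align}
\Sigma&=\frac{\diff\sigma_\perp-\diff\sigma_\parallel}{\diff\sigma_\perp+\diff\sigma_\parallel}, &
\epsilon&=\frac{\Sigma'}{\Sigma}-1 .
\end{align}
A prime marks the $\eta'$ throughout, and we take $\Sigma>0$, as observed. We first isolate the dependence of the cross sections on the meson mass. Next we determine everything that flavor mixing implies for $\Sigma'$, without and with hidden strangeness; the results are Eqs.~\eqref{eq:sumrule}, \eqref{eq:band} and~\eqref{eq:domain}. We then evaluate $\epsilon$ in the Regge model of~\cite{JPAC}. The mass effect turns out to be an order of magnitude larger than the estimate given there, and of opposite sign. We close with the assumptions on which each result depends.

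Consider $\gamma(k)\,N(p_i)\to\eta^{(\prime)}(q)\,N(p_f)$, with nucleon mass $m$ and meson mass $\mu$. We write $P=(p_i+p_f)/2$ and $Q=\sqrt{-t}$. The amplitude is $\mathcal A=\bar u_f\sum_j A_jM_j\,u_i$, where the $A_j(s,t)$ are the CGLN amplitudes~\cite{CGLN} and, as in~\cite{Nys},
\begin{align}\nonumber
M_1&=\tfrac12\gamma_5\gamma_\mu\gamma_\nu F^{\mu\nu}, &
M_2&=2\gamma_5 q_\mu P_\nu F^{\mu\nu},\\
M_3&=\gamma_5\gamma_\mu q_\nu F^{\mu\nu}, &
M_4&=\tfrac i2\varepsilon_{\alpha\beta\mu\nu}\gamma^\alpha q^\beta F^{\mu\nu}.
\end{align}
Here $F^{\mu\nu}$ is the photon field tensor and $\varepsilon_{0123}=1$. Both $F$ and its dual are orthogonal to $k$, so $q$ may be replaced by $q-k=p_i-p_f$ in every $M_j$. The meson mass therefore enters the $M_j$ only through the photon field.

We work in the Breit frame, $p_{f,i}=(P_0,0,0,\pm Q/2)$ with $2P_0=\sqrt{4m^2-t}$. The photon momentum is $k=k_0(1,\sin\vartheta,0,\cos\vartheta)$. The condition $q^2=\mu^2$ gives $k_z=(\mu^2-t)/2Q$, and $4k\cdot P=s-u$ gives $k_0$. Hence
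\begin{align}\label{eq:angle}
\cos\vartheta=\frac{\sqrt{4m^2-t}}{\sqrt{-t}}\,\frac{\mu^2-t}{4m\elab+t-\mu^2}\equiv\tanh y ,
\end{align}
where $y$ is the rapidity of the photon along the momentum transfer.\footnote{Up to a sign, $1/\cos\vartheta$ is the cosine of the $t$-channel scattering angle. We stay inside the physical region, where $0<\cos\vartheta<1$.} Between Pauli spinors, the bilinears that we need are
\begin{align}\nonumber
\gamma_5&\to-Q\sigma_z, & \gamma^0&\to 2m,\\ \nonumber
\bgam&\to iQ\,\bsig\times\hat{\mathbf z}, & \gamma^0\bgam&\to-Q\hat{\mathbf z},\\ \nonumber
\gamma^0\gamma_5&\to0, & \bgam_T\gamma_5&\to2P_0\bsig_T,\\
\gamma_5\gamma^0\bgam_T&\to2m\bsig_T, & \gamma_5\gamma^0\gamma^3&\to2P_0\sigma_z ,
\end{align}
with $T$ denoting the $x,y$ components. In terms of the electric and magnetic fields of the photon they give
\begin{subequations}
\begin{align}
M_1&\to2m\,\bsig_T\!\cdot\mathbf E_T+2P_0\,\sigma_zE_z-iQB_z,\\
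M_2&\to2P_0\,t\,\sigma_zE_z,\\
M_3&\to2P_0Q\,(\bsig\times\mathbf B)_z,\\
M_4&\to-t\,\bsig_T\!\cdot\mathbf E_T+2imQB_z .
\end{align}
\end{subequations}
Collecting terms,
\begin{align}\nonumber
\mathcal A=2P_0\big[\,&iN_0B_z+N_1\,\bsig_T\!\cdot\mathbf E_T\\
&+U_0\,\sigma_zE_z+U_1(\bsig\times\mathbf B)_z\big],
\end{align}
where
\begin{align}\nonumber
N_0&=\frac{Q(2mA_4-A_1)}{\sqrt{4m^2-t}}, & U_0&=A_1+tA_2,\\
N_1&=\frac{2mA_1-tA_4}{\sqrt{4m^2-t}}, & U_1&=QA_3 .\label{eq:NU}
\end{align}
These are the usual $t$-channel parity conserving combinations~\cite{MFS}. Vector exchange feeds $N_0$ and $N_1$ through its electric and magnetic coupling to the nucleon, while $U_0$ and $U_1$ are unnatural.

For the perpendicular polarization, $\mathbf E=k_0\hat{\mathbf y}$ and $\mathbf B=k_0(-\cos\vartheta,0,\sin\vartheta)$. For the parallel one, $\mathbf E=k_0(\cos\vartheta,0,-\sin\vartheta)$ and $\mathbf B=k_0\hat{\mathbf y}$. Thus
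\begin{subequations}
\begin{align}
\mathcal A_\perp&=2P_0k_x\,(iN_0+g\,\sigma_y),\\
\mathcal A_\parallel&=2P_0k_x\,(h\,\sigma_x-U_0\,\sigma_z),
\end{align}
\end{subequations}
with
\begin{align}\label{eq:boost}
\begin{pmatrix}g\\h\end{pmatrix}=
\begin{pmatrix}\cosh y&\sinh y\\ \sinh y&\cosh y\end{pmatrix}
\begin{pmatrix}N_1\\U_1\end{pmatrix}.
\end{align}
The laboratory frame is reached by a boost along $z$. There the recoil has momentum $QP_0/m$ and makes an angle $\arcsin(k_x/\elab)$ with the beam, so the transverse momentum of the meson is $p_T=QP_0k_x/(m\elab)$. We define the complex vectors $v_\perp=(N_0,g)$ and $v_\parallel=(U_0,h)$. Dividing the spin average of $|\mathcal A|^2$ by $64\pi m^2\elab^2$, we obtain without approximation
\begin{align}\label{eq:xsec}
\diff\sigma_{\perp,\parallel}=\frac{p_T^2}{16\pi Q^2}\,|v_{\perp,\parallel}|^2 .
\end{align}

Formulas of this kind are classical~\cite{Ader,Ravndal}, and the average of Eq.~\eqref{eq:xsec} has the form of the exact unpolarized cross section in~\cite{MFS}. The asymptotic expressions used in~\cite{JPAC} correspond to $y=0$. They were adopted for asymmetries in~\cite{MFS} because finite-energy corrections were expected to cancel in ratios. The prefactor in Eq.~\eqref{eq:xsec} does cancel, but the mixing in Eq.~\eqref{eq:boost} does not. At $\elab=9$~GeV and $t=-0.1$~GeV$^2$, the quantity $\sinh^2y=\cot^2\vartheta$ is $0.0004$ for the $\pi^0$, $0.005$ for the $\eta$ and $0.036$ for the $\eta'$.

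We now turn to flavor. With $\varphi\approx39^\circ$ the mixing angle in the quark basis~\cite{FKS}, we write at equal $s$ and $t$\footnote{Only the equality of $t$ is used in the derivations. If the $A_j$ are regarded as functions of $s-u$, the same results hold for beam energies that differ by $(\mu'^2-\mu^2)/4m=0.16$~GeV.}
\begin{subequations}\label{eq:flavor}
\begin{align}
A_j&=\cos\varphi\,A_j^q-\sin\varphi\,A_j^s,\\
A_j'&=\sin\varphi\,A_j^q+\cos\varphi\,A_j^s .
\end{align}
\end{subequations}
This defines $A^q_j$ and $A^s_j$ and is no restriction. As in~\cite{JPAC}, absence of hidden strangeness means $A_j^s=0$.

Let $v=(v_\perp,v_\parallel)\in\mathbb C^4$, and let $\hat v$ be the vector built from the $\eta$ amplitudes $A_j$ with the $\eta'$ rapidity $y'$. By Eq.~\eqref{eq:boost}, $\hat v$ follows from $v$ by a boost of $(g,h)$ with rapidity
\begin{align}
Y=y'-y>0 ,
\end{align}
while $N_0$ and $U_0$ stay fixed. The boost conserves
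\begin{align}\nonumber
D&=|v_\perp|^2-|v_\parallel|^2\\
&=|N_0|^2+|N_1|^2-|U_0|^2-|U_1|^2 .
\end{align}
If $A^s_j=0$, then $v'=\tan\varphi\,\hat v$ and so $D'=\tan^2\varphi\,D$. With Eq.~\eqref{eq:xsec} this reads
\begin{align}\label{eq:sumrule}
R\equiv\frac{\Sigma'\,\diff\sigma'/p_T'^2}{\Sigma\,\diff\sigma/p_T^2}=\tan^2\varphi .
\end{align}
This is the relation that replaces $\Sigma'=\Sigma$ at finite energy.

The asymmetry $\Sigma$ alone does not fix $\Sigma'$, but it confines it. Since $D>0$, we may set $|v_\perp|=\sqrt D\cosh a$ and $|v_\parallel|=\sqrt D\sinh a$ with $a\ge0$, so that $\Sigma=1/\cosh2a$. We define $\hat a$ from $\hat v$ in the same way. The triangle inequality applied to
\begin{align}
\hat v_\parallel=(U_0,\,h\cosh Y)+(0,\,g\sinh Y)
\end{align}
gives
\begin{align}\nonumber
|\hat v_\parallel|&\le|v_\parallel|\cosh Y+|v_\perp|\sinh Y\\
&=\sqrt D\,\sinh(a+Y).
\end{align}
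Hence $\hat a\le a+Y$, and the inverse boost likewise gives $a\le\hat a+Y$. Therefore $a_-\le\hat a\le a_+$, where
\begin{align}
a_+&=a+Y, & a_-&=\max(a-Y,0).
\end{align}
Without hidden strangeness $a'=\hat a$, so that
\begin{align}\label{eq:band}
\frac1{\cosh2a_+}\le\Sigma'\le\frac1{\cosh2a_-}.
\end{align}

This interval cannot be narrowed. Normalize $D=1$ and take $U_0=0$. The choice $N_0=0$, $g=\cosh a$, $h=\pm\sinh a$ gives $\hat a=|a\pm Y|$. If $a<Y$, the choice $h=-\sinh a$, $g=\sinh a\coth Y$, $N_0^2=\cosh^2a-g^2$ gives $\hat a=0$. Both ends are thus reached. The vectors with given $a$ form a product of two spheres, which is connected, so $\hat a$ also takes every intermediate value. All these vectors come from some $A_j$, because Eqs.~\eqref{eq:NU} and~\eqref{eq:boost} are invertible. Table~\ref{tab:band} lists the limits for the values of $\Sigma$ from~\cite{Nys} that were used in~\cite{JPAC}.

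\begin{table*}[t]
\caption{Kinematics at $\elab=9$~GeV and the exact range of $\Sigma'$ without hidden strangeness, Eq.~\eqref{eq:band}. We use $m=0.9383$, $\mu=0.5479$ and $\mu'=0.9578$~GeV; $t$ is in GeV$^2$.\label{tab:band}}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$t$ & $\Sigma$ & $10^3\cot^2\vartheta$ & $10^3\cot^2\vartheta'$ & $Y$ & $\Sigma'_\text{min}$ & $\Sigma'_\text{max}$\\ \hline
$-0.1$ & 0.990 & 5.23 & 36.2 & 0.117 & 0.933 & 1\\
$-0.2$ & 0.977 & 4.22 & 22.3 & 0.084 & 0.931 & 0.999\\
$-0.3$ & 0.961 & 4.19 & 18.1 & 0.070 & 0.917 & 0.990\\
$-0.5$ & 0.938 & 4.76 & 15.7 & 0.056 & 0.898 & 0.970\\
$-0.7$ & 0.944 & 5.65 & 15.5 & 0.049 & 0.910 & 0.971\\
$-0.9$ & 0.959 & 6.71 & 16.1 & 0.045 & 0.932 & 0.980\\ \hline
\end{tabular}
\end{center}
\end{table*}

Next we allow arbitrary $A^s_j$. Let $v^q$ and $v^s$ be the vectors built from $A^q_j$ and $A^s_j$ with rapidity $y'$. We measure hidden strangeness by its share of the cross section,
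\begin{align}\label{eq:f}
f=\frac{|v^s|^2}{|v^q|^2+|v^s|^2}=\frac{|\cos\varphi\,v'-\sin\varphi\,\hat v|^2}{|v'|^2+|\hat v|^2}.
\end{align}
We write $\Sigma'=\cos2\chi'$ with $0\le\chi'\le\pi/2$, and set $\tan\chi_\pm=\tanh a_\pm$. Let $d$ be the distance of $\chi'$ from the interval $[\chi_-,\chi_+]$. It is a measurable quantity, smaller than $\pi/2$, which vanishes exactly when Eq.~\eqref{eq:band} holds. We claim that amplitudes with given $\Sigma$, $\Sigma'$ and $f$ exist if and only if
\begin{align}\label{eq:domain}
2\sqrt{f(1-f)}\;\ge\;\sin2\varphi\,\sin d .
\end{align}

To prove this, set $\tan\psi=|v'|/|\hat v|$ and $\text{Re}\,\hat v^\dagger v'=c\,|\hat v||v'|$. Expanding the square in Eq.~\eqref{eq:f},
\begin{align}\label{eq:cosines}
1-2f=\cos2\varphi\cos2\psi+c\,\sin2\varphi\sin2\psi .
\end{align}
The angle $\hat\chi$ defined by $\tan\hat\chi=|\hat v_\parallel|/|\hat v_\perp|$ lies in $[\chi_-,\chi_+]$, as shown above. The Schwarz inequality, used for each polarization separately, gives $|c|\le\cos(\chi'-\hat\chi)\le\cos d$. It follows that
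\begin{align}\nonumber
(1-2f)^2&\le\cos^22\varphi+c^2\sin^22\varphi\\
&\le1-\sin^22\varphi\,\sin^2d ,
\end{align}
which is Eq.~\eqref{eq:domain}.

For the converse, choose $\eta$ amplitudes for which $\hat\chi$ is the point of $[\chi_-,\chi_+]$ nearest to $\chi'$. Let $e_\perp$ and $e_\parallel$ be unit vectors along $\hat v_\perp$ and $\hat v_\parallel$, with $e_\parallel$ arbitrary if $\hat v_\parallel=0$. Take
\begin{align}
v'=|\hat v|\tan\psi\,\big(e_\perp\cos\chi',\;e_\parallel\sin\chi'\big),
\end{align}
where $\psi$ may now have either sign. This has the required $\Sigma'$, and Eq.~\eqref{eq:cosines} holds with $c=\cos d$. Its right-hand side is a sinusoid in $\psi$ of amplitude $(1-\sin^22\varphi\sin^2d)^{1/2}$, so $f$ sweeps the whole range in Eq.~\eqref{eq:domain}.\footnote{The points $\psi=0,\pi/2$, where one of the two cross sections vanishes, are not needed. For $0<\varphi<\pi/4$ and $d<\pi/2$ they are not extrema, so their values are taken a second time.}

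Equation~\eqref{eq:domain} shows what the two asymmetries can tell us. If $\Sigma'$ obeys Eq.~\eqref{eq:band}, and in particular if $\Sigma'=\Sigma$, every $f$ between 0 and 1 is possible. Equal asymmetries thus place no upper limit on hidden strangeness unless a model is supplied. Lower limits are possible but weak. In the first row of Table~\ref{tab:band}, $\Sigma'=0.90$ would require only $f\gtrsim4\times10^{-4}$, and $\Sigma'$ would have to drop to about $0.71$ to establish $f\ge1\%$.

More is learned if the cross sections are measured too, since Eq.~\eqref{eq:xsec} then gives $D$, $|v'_\perp|$ and $|v'_\parallel|$. The triangle inequality, in the spirit of the classic tests of the quark-line rule~\cite{Okubo}, yields
\begin{align}\nonumber
|v^s|^2\ge\min_{b}\Big[&\big(|v'_\perp|\cos\varphi-\sqrt D\sin\varphi\cosh b\big)^2\\
+\,&\big(|v'_\parallel|\cos\varphi-\sqrt D\sin\varphi\sinh b\big)^2\Big],\label{eq:lower}
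\end{align}
with $a_-\le b\le a_+$. Equality is reached by choosing $\hat a$ at the minimum and aligning $v'_{\perp,\parallel}$ with $\hat v_{\perp,\parallel}$. The minimum is zero precisely when Eqs.~\eqref{eq:sumrule} and~\eqref{eq:band} both hold. These two conditions therefore exhaust the consequences of $A_j^s=0$ for the four polarized cross sections at given $s$ and $t$.

To obtain a definite value of $\epsilon$ we now adopt the Regge model of~\cite{JPAC}, in which $A_3=0$. We introduce the natural strength $n=|N_0|^2+|N_1|^2=|A_1|^2-t|A_4|^2$ and the ratios
\begin{align}
x&=\frac{|U_0|^2}{n}, & w&=\frac{|N_1|^2}{n}, & \ell&=w\cot^2\vartheta .
\end{align}
Then $|v_\perp|^2=n(1+\ell)$ and $|v_\parallel|^2=n(x+\ell)$. The term $\ell$ is the contribution of magnetic vector exchange to the parallel cross section. With $k_V=n'/n$ and $k_A=|U_0'/U_0|^2$ we find
\begin{subequations}\label{eq:master}
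\begin{align}
\Sigma'&=\frac{k_V-k_Ax}{k_V(1+2\ell')+k_Ax},\\
x&=\frac{1-\Sigma-2\ell\,\Sigma}{1+\Sigma}.
\end{align}
\end{subequations}
For $\ell=\ell'=0$ this is Eq.~(4) of~\cite{JPAC}. Without hidden strangeness $k_V=k_A$ and $w'=w$, and Eq.~\eqref{eq:master} reduces to
\begin{align}\label{eq:sign}
\frac1{\Sigma'}-\frac1\Sigma=\frac{2w}{1-x}\left(\cot^2\vartheta'-\cot^2\vartheta\right).
\end{align}
Since $x<1$, it follows that $\epsilon<0$ for any couplings with $N_1\neq0$.

Up to a common Regge factor, the natural amplitudes are $A_4=G_4$ and $A_1=-tG_1$, with
\begin{align}
G^{(\prime)}_j=\sum_{V=\rho,\omega,\phi}r_V\,g^{(\prime)}_{V\gamma}\,g_{jV}.
\end{align}
Here $g^{(\prime)}_{V\gamma}$ is the $V\eta^{(\prime)}\gamma$ coupling, and $g_{4V}$ and $2m\,g_{1V}$ are the Dirac and Pauli couplings to the nucleon. For the trajectories $\alpha_{\rho}=\alpha_\omega=0.5+0.9t$ and $\alpha_\phi=0.9t$ of~\cite{JPAC}, one has $r_\rho=r_\omega=1$ and
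\begin{align}
r_\phi=\frac{e^{i\pi/4}}{\sqrt s}\,\frac{\cos(\pi\alpha_\omega/2)}{\cos(\pi\alpha_\phi/2)},
\end{align}
with $s$ and $t$ in GeV$^2$. The inputs to Eq.~\eqref{eq:master} are then
\begin{subequations}
\begin{align}
k_V&=\frac{|G_4'|^2-t|G_1'|^2}{|G_4|^2-t|G_1|^2},\\
w&=\frac{-t}{4m^2-t}\,\frac{|G_4+2mG_1|^2}{|G_4|^2-t|G_1|^2},
\end{align}
\end{subequations}
and similarly for $w'$. We keep $k_A=0.685$, the value preferred in~\cite{JPAC}. The couplings are collected in Table~\ref{tab:couplings}. Set~I is that of~\cite{JPAC}, and set~II is the more recent one used in~\cite{Montana}.

\begin{table*}[t]
\caption{Photon couplings (GeV$^{-1}$) and nucleon couplings. In set~I, $g_{1V}/g_{4V}$ is in GeV$^{-1}$. The overall normalization of each set is irrelevant.\label{tab:couplings}}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
 & & & \multicolumn{2}{c|}{Set I} & \multicolumn{2}{c|}{Set II}\\
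$V$ & $g_{V\gamma}$ & $g'_{V\gamma}$ & $g_{1V}$ & $g_{4V}$ & $2m\,g_{1V}$ & $g_{4V}$\\ \hline
$\rho$ & 0.480 & 0.398 & 13.49 & 2.30 & 9.2 & 1.15\\
$\omega$ & 0.135 & 0.127 & 0 & 7.28 & 1.31 & 5.75\\
$\phi$ & 0.210 & $-0.216$ & 0 & $0,\ \pm9.38$ & 0 & 0\\ \hline
\end{tabular}
\end{center}
\end{table*}

Two signs need attention. The first is that of $g_{1\rho}/g_{4\rho}$, which drops out of the asymptotic formulas. We take it positive, as for the isovector form factors of the nucleon and as in~\cite{Kashevarov}. The opposite choice would roughly halve $w$ and $w'$ in set~I.

The second concerns the $\phi$. Radiative widths fix only the moduli of the photon couplings. By Eq.~\eqref{eq:flavor}, the ratio $g'_{V\gamma}/g_{V\gamma}$ is $\tan\varphi$ for a light-quark exchange but $-\cot\varphi$ for an $\bar ss$ exchange, as is familiar from radiative decays~\cite{Bramon}. The $\phi$ must therefore interfere with opposite signs in the two reactions. Taking all six photon couplings positive reproduces the $k_V$ tabulated in~\cite{JPAC} to within $0.003$, so this sign appears to have been omitted there. We restore it. Total cross sections determine only $g_{4\phi}^2$, and with a large systematic error, so we consider both signs of $g_{4\phi}$ as well as $g_{4\phi}=0$.

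As an example, take set~I with $g_{4\phi}=0$ at $t=-0.1$~GeV$^2$. Then $(G_4,G_1)=(2.087,6.475)$ and $(G_4',G_1')=(1.840,5.369)$. This gives $\ell=0.0034$, $\ell'=0.0226$, $x=0.0016$ and $\Sigma'=0.954$, to be compared with $0.991$ in~\cite{JPAC}. The other entries of Table~\ref{tab:eps} follow in the same way.

\begin{table*}[t]
\caption{Results of Eq.~\eqref{eq:master} at $\elab=9$~GeV for $k_A=0.685$, with $\Sigma$ from Table~\ref{tab:band}. The labels $0,+,-$ refer to set~I with $g_{4\phi}=0,+9.38,-9.38$, and II to set~II. The last column is the asymptotic prediction.\label{tab:eps}}
\begin{center}
\begin{tabular}{|c|cc|ccc|cccc|c|}
\hline
 & $w$ & $w'$ & \multicolumn{3}{c|}{$k_V$} & \multicolumn{4}{c|}{$\epsilon\times10^3$} & $\epsilon\times10^3$\\
$t$ & $0$ & $0$ & $0$ & $+$ & $-$ & $0$ & $+$ & $-$ & II & Ref.~\cite{JPAC}\\ \hline
$-0.1$ & 0.655 & 0.625 & 0.733 & 0.552 & 0.981 & $-36$ & $-43$ & $-30$ & $-22$ & $+1.0(1.0)$\\
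$-0.2$ & 0.855 & 0.834 & 0.718 & 0.578 & 0.899 & $-28$ & $-34$ & $-22$ & $-19$ & $+1.7(2.4)$\\
$-0.3$ & 0.940 & 0.926 & 0.711 & 0.592 & 0.861 & $-23$ & $-31$ & $-16$ & $-17$ & $+2.3(4.2)$\\
$-0.5$ & 0.996 & 0.992 & 0.703 & 0.602 & 0.830 & $-19$ & $-28$ & $-10$ & $-15$ & $+3.0(6.9)$\\
$-0.7$ & 0.997 & 0.999 & 0.699 & 0.599 & 0.831 & $-18$ & $-24$ & $-10$ & $-15$ & $+2.6(6.3)$\\
$-0.9$ & 0.980 & 0.985 & 0.697 & 0.574 & 0.881 & $-17$ & $-20$ & $-12$ & $-16$ & $+2.5(4.5)$\\ \hline
\end{tabular}
\end{center}
\end{table*}

In every case $\epsilon$ is negative, between $-1\%$ and $-4\%$, and it is largest in size at the smallest $|t|$. The axial couplings, which dominated the error in~\cite{JPAC}, cannot account for this difference. Indeed $\partial\epsilon/\partial k_A\approx-2x/k_V$, so the error $\pm0.059$ quoted there for $k_A$ moves $\epsilon$ by about $0.0003$ at $t=-0.1$~GeV$^2$ and $0.005$ at $t=-0.5$~GeV$^2$. The alternative $k_A=0.884$ makes $\epsilon$ more negative still.

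It may seem surprising that $\ell$, which falls as $s^{-2}$, matters more than $x$, which falls roughly as $s^{-1}$. The reason is that $x$ is nearly the same in the two reactions and largely cancels in the ratio. In contrast, $\ell'$ exceeds $\ell$ by a factor between two and seven, because it scales as $(\mu^2-t)^2$. The large Pauli coupling of the $\rho$ makes $w$ of order one, so nothing else suppresses it. Any model evaluated with exact kinematics, such as that of~\cite{Chiang}, contains this term implicitly. To our knowledge, its role in the ratio and the relations derived above have not been pointed out before.

The correction lowers $\Sigma'$ to $0.92$--$0.95$ for set~I without the $\phi$. This is toward the GlueX values, which average about $0.9$~\cite{GlueX19}. Their systematic errors of $3.7$--$7.6\%$ are too large to resolve the shift, and we do not claim that it has been observed. It can be recognized by its energy dependence, since at 6~GeV it is more than twice as large.

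Equations~\eqref{eq:sumrule}, \eqref{eq:band}, \eqref{eq:domain} and~\eqref{eq:lower} involve no assumption about trajectories, cuts, $h'$ exchange or the size of $A_3$. Their interpretation does depend on Eq.~\eqref{eq:flavor}, in which every departure from $A_j'=\tan\varphi\,A_j$ is counted as hidden strangeness. This includes $\omega$--$\phi$ mixing and any dependence of the $A_j$ on the meson mass. Table~\ref{tab:eps}, on the other hand, is a model estimate. It inherits the couplings of~\cite{JPAC,Montana} and the condition $A_3=0$.\footnote{If a natural pole is instead defined by continuing the $t$-channel partial waves in $J$, then $h/g=P_\alpha'(z)/[zP_\alpha'(z)+(z^2-1)P_\alpha''(z)]$, with $z=1/\cos\vartheta$ and $P_\alpha$ the Legendre function. At large $z$ this is $\cos\vartheta/\alpha$ rather than $\cos\vartheta$. It amounts to a mass-dependent $A_3$, and for $|\alpha|<1$ it enlarges the effect.} A sizable $A_3$ interferes with $N_1$ at first order in $y$. With it, $\Sigma'$ is restricted only to the range in Table~\ref{tab:band}, which extends above $\Sigma$.

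A deviation of a few percent in $\Sigma'/\Sigma$ is therefore expected from ordinary $\rho$ and $\omega$ exchange, and would not signal strangeness. The ratio $R$ in Eq.~\eqref{eq:sumrule} is a better probe. It is free of the kinematic mixing, and in the model it equals $(k_V-k_Ax)/(1-x)\approx k_V$. At $t=-0.1$~GeV$^2$, the $\phi$ pole of set~I moves $R$ from $0.73$ to $0.55$ or $0.98$, while it changes $\epsilon$ by only $0.006$. Combining the existing asymmetries with $\eta$ and $\eta'$ cross sections at the same energy would thus test both the size and the sign of the $\phi$ coupling.

\end{document}
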